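\documentclass{article}

\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof of Inviscid Damping near Monotone Shear Flows for the Linearized 2D Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Zhang and Zhao proved that the growth and damping rates of compressible Couette flow persist, at every Mach number, for monotone shear flows on $\mathbb{T}\times\mathbb{R}$ with slowly varying shear rate. We give a short, self-contained proof of their theorem. A triangular change of unknowns makes the linearized system skew-adjoint up to a remainder of order $-3/2$. One weighted $L^2$ estimate then gives the damping, and the growth bound follows from the damping through the physical energy identity. The only analytic tool is an elementary commutator lemma. The argument needs $3/2$ transverse derivatives of the data, in place of five.
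\end{abstract}

\section{Introduction}

An inviscid isentropic gas in $\mathbb{T}\times\mathbb{R}$, with density $\widetilde\rho$, velocity $u$, pressure law $p$ and Mach number $M$, obeys
\[
\partial_t\widetilde\rho+\nabla\cdot(\widetilde\rho u)=0,\qquad
\partial_t(\widetilde\rho u)+\nabla\cdot(\widetilde\rho u\otimes u)+M^{-2}\nabla p(\widetilde\rho)=0 .
\]
Every pair $\widetilde\rho=1$, $u=(U(y),0)$ is stationary. If $p'(1)=1$, a perturbation $(\rho,v)$ of this state evolves to first order by
\begin{equation}\label{linear}
\begin{cases}
\partial_t\rho+U\partial_x\rho+\nabla\cdot v=0,\\
\partial_tv+U\partial_xv+(U'v_2,0)+M^{-2}\nabla\rho=0 .
\end{cases}
\end{equation}

For incompressible fluids, the decay of the velocity caused by shear mixing goes back to Orr \cite{Orr}. Linear inviscid damping for monotone profiles has been obtained by weighted energies (Zillinger \cite{Zil}), by analysis of the Rayleigh equation (Wei--Zhang--Zhao \cite{WZZ}, Jia \cite{Jia}), and by positive commutators (Grenier--Nguyen--Rousset--Soffer \cite{GNRS}). Nonlinear damping is due to Bedrossian--Masmoudi \cite{BM} for Couette flow, and to Ionescu--Jia \cite{IJ} and Masmoudi--Zhao \cite{MZ} for monotone flows in a channel.

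In a compressible fluid the shear also amplifies sound. For $U(y)=y$, Antonelli--Dolce--Marcati \cite{ADM21} showed that the density and the irrotational velocity generically grow like $t^{1/2}$, while the two components of the solenoidal velocity decay like $t^{-1/2}$ and $t^{-3/2}$. Their preprint \cite{ADM20} treats profiles close to Couette, with a loss in the exponents.

Li--Zhang--Zhao \cite{LZZ} removed the loss, and replaced closeness to Couette by smallness of the derivatives of $U'$. Their proof builds a six-term pseudodifferential energy, derives from it two further energies that depend on a terminal time, and recovers the vorticity from Duhamel's formula, propagator bounds and a mixing estimate. Li \cite{Li} has since adapted this framework to ideal MHD. We know of no other proof of the theorem of \cite{LZZ}. Our purpose is to show that a single energy, the square of one weighted $L^2$ norm, is enough.

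\subsection{Main result}

Put $\nabla^\perp=(-\partial_y,\partial_x)$, $\alpha=\nabla\cdot v$ and $\omega=\nabla^\perp\cdot v$. For fields with zero $x$-average,
\[
v=v_{\mathrm{irr}}+v_{\mathrm{sol}},\qquad v_{\mathrm{irr}}=\nabla\Delta^{-1}\alpha,\qquad v_{\mathrm{sol}}=\nabla^\perp\Delta^{-1}\omega ,
\]
so \eqref{linear} may equally be regarded as a system for $(\rho,\alpha,\omega)$.

\begin{theorem}\label{thm main}
There is an absolute integer $n$ with the following property. Given $M>0$ and $0<U'_{\inf}\le U'_{\sup}<\infty$, there is $\epsilon=\epsilon(U'_{\inf},U'_{\sup},M)>0$ such that, if
\begin{equation}\label{profile}
U'_{\inf}\le U'\le U'_{\sup},\qquad \|U''\|_{W^{n,\infty}}\le\epsilon ,
\end{equation}
then every solution of \eqref{linear} whose data have zero $x$-average and finite norm
\begin{equation}\label{data}
\mathcal N_{in}^2=\frac1{M^2}\|\rho_{in}\|_{L_x^2H_y^{3/2}}^2+\|\alpha_{in}\|_{H_x^{-1}L_y^2}^2+\|\omega_{in}\|_{H_x^{-1}H_y^{3/2}}^2
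\end{equation}
satisfies, for all $t\ge0$,
\begin{align}
\frac1M\|\rho(t)\|_{L_x^2L_y^2}+\|v_{\mathrm{irr}}(t)\|_{L_x^2L_y^2}&\lesssim\mathcal N_{in}\langle t\rangle^{1/2},\label{growth}\\
\|(v_{\mathrm{sol}})_1(t)\|_{L_x^2L_y^2}&\lesssim\mathcal N_{in}\langle t\rangle^{-1/2},\label{damp1}\\
\|(v_{\mathrm{sol}})_2(t)\|_{L_x^2L_y^2}&\lesssim\mathcal N_{in}\langle t\rangle^{-3/2}.\label{damp2}
\end{align}
The implicit constants depend only on $U'_{\inf}$, $U'_{\sup}$ and $M$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{LZZ} is the same statement with $H_y^5$, $H_y^4$, $H_y^4$ in the three terms of \eqref{data}. That norm is larger, so Theorem \ref{thm main} contains it. Moreover, our proof uses $M$ only as an upper bound for the reciprocal of a sound speed. The threshold and constants obtained for one Mach number therefore serve for all smaller ones.
\end{remark}

\subsection{Strategy of the proof}

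After a rescaling, each Fourier mode in $x$ becomes the mode $k=1$, with a sound speed $c\ge1/M$. We stay in the original frame, where transport by the shear moves the transverse frequency $\eta$ to the left at speed $U'$. Write $\Lambda=\langle\eta\rangle$.

\subsubsection{Reformulation in action variables}

Up to smoothing terms, the velocity potential $\phi$ and the density form an oscillator of frequency $c\Lambda$. The adiabatic invariant of an oscillator is its action, that is, energy divided by frequency \cite{BG}. This suggests the unknowns $\Lambda^{1/2}\phi$ and $c\Lambda^{-1/2}\rho$, which is the normalization used for Couette flow in \cite{ADM21}. We correct the second unknown by a multiple of the first, as in the classical Liouville--Green transformation, and all terms of order $-1$ cancel. The correction does the work of the cross terms in the energies of \cite{ADM21,LZZ}. Being triangular, it is invertible for every $M$, so no question of coercivity arises. Our third unknown is the modified vorticity $\Theta$ of \cite{LZZ}, written in the original frame.

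\subsubsection{A single weighted energy}

The resulting vector $w$ solves a skew-adjoint system with a remainder of order $-3/2$. We estimate it with one Fourier weight that has two factors. The first is a bounded ghost weight in the sense of Alinhac \cite{Ali}, as used for shear flows in \cite{Zil,LZZ}. It absorbs the remainder. The second is increasing in $\eta$ and moves to the left at speed $U'_{\inf}/2$, more slowly than the solution. It produces the decay
\[
\|w(t)\|_{H^{-s}}\lesssim\langle t\rangle^{-s}\|w(0)\|_{H^{3/2}},\qquad 0\le s\le 3/2 .
\]
This is a minimal velocity estimate in the spirit of \cite{HSS,GNRS}, and the moving factor is a variant of the weight $H_s$ of \cite{LZZ}. Since the estimate covers all three unknowns, it gives \eqref{damp1} and \eqref{damp2} directly.

\subsubsection{Growth from damping}

No higher-order energy is needed. The physical $L^2$ norm increases at a rate at most $U'_{\sup}\|v_1\|_{L^2}$, and the estimate above shows that $\|v_1\|_{L^2}=O(t^{-1/2})$. Integration in time gives \eqref{growth}.

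\subsection{Outline of the paper}

Section \ref{sec2} proves the commutator lemma. Section \ref{sec3} changes the unknowns, Section \ref{sec4} proves the weighted estimate, and Section \ref{sec5} deduces Theorem \ref{thm main}.

\subsection{Notations}

\begin{itemize}
\item We put $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and normalize Fourier transforms to be unitary. The norm of $H_x^sH_y^r$ is the $L^2$ norm of the Fourier transform with weight $\langle k\rangle^s\langle\eta\rangle^r$.
\item A function $\sigma(\eta)$ is identified with the multiplier $\sigma(-i\partial_y)$, and functions of $y$ act by multiplication. Products of operators are compositions. The symbol $\|\cdot\|$ is the norm of $L^2(\mathbb R)$ or the operator norm on that space.
\item We write $b=U'$, $\D=\partial_t+iU$ and $\Lambda=\langle\eta\rangle$. We always assume \eqref{profile} with $\epsilon\le1$.
\item The constants $C$, and those in $\lesssim$, depend only on $U'_{\inf}$, $U'_{\sup}$ and $M$. Any further dependence is shown by a subscript. No constant depends on $k$, $t$ or $\epsilon$.
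\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{A commutator lemma}

A smooth function $\mu:\mathbb R\to(0,\infty)$ is a \emph{weight of exponent $r\ge0$} if, for some $A$,
\begin{equation}\label{weight}
|\mu^{(j)}(\eta)|\le A\langle\eta-\zeta\rangle^r\mu(\zeta)\qquad(\eta,\zeta\in\mathbb R,\ 0\le j\le3).
\end{equation}
A constant $C_\mu$ depends on $\mu$ only through $A$ and $r$. By Peetre's inequality, $\Lambda$ is a weight. Translates, positive multiples, sums, products and real powers of weights are again weights, and the new exponents do not depend on the constants $A$.

The next lemma is of Calder\'on--Vaillancourt type \cite{CV}. We prove it directly.

\begin{lemma}\label{lem comm}
Let $\mu,\nu$ be weights of exponent $r$, let $n\ge2r+3$, and let $\sigma(\eta)$ be smooth with polynomially bounded derivatives.
\begin{enumerate}
\item[(i)] If $|\sigma^{(j)}|\le\nu$ for $j=1,2,3$, and $a\in\{b,b'\}$, then
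$\|\mu[\sigma,a]f\|\le C_{\mu,\nu}\,\epsilon\|\mu\nu f\|$.
\item[(ii)] If $|\sigma^{(j)}|\le\nu$ for $j=2,3,4$, then
$\|\mu(i[U,\sigma]+b\sigma')f\|\le C_{\mu,\nu}\,\epsilon\|\mu\nu f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), put $\ell=1$ and $\mathcal E=[\sigma,a]$. In case (ii), put $\ell=2$, $a=U$ and $\mathcal E=[\sigma,a]+ia'\sigma'$, which is $i$ times the operator to be estimated. In both cases $g=a^{(\ell)}$ satisfies $\|g\|_{W^{n-1,\infty}}\le\epsilon$.

We may take $f$ in the Schwartz class. We may also assume that $a$ has compact support. Indeed, $U$ grows at most linearly, so multiplying $a$ by a cutoff $\chi(y/R)$ raises the bound on $g$ by $O(1/R)$, and we let $R\to\infty$ at the end. Taylor's formula now gives
\[
\widehat{\mathcal Ef}(\eta)=\frac1{\sqrt{2\pi}}\int\kappa(\eta,\zeta)\,\widehat g(\eta-\zeta)\widehat f(\zeta)\,d\zeta,\qquad
\kappa(\eta,\zeta)=(-i)^\ell\int_0^1(1-\theta)^{\ell-1}\sigma^{(\ell)}\big(\zeta+\theta(\eta-\zeta)\big)\,d\theta .
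\]

For $j\in\mathbb Z$, let $\Pi_j$ be the projection onto the frequencies in $I_j=[j-\frac12,j+\frac12)$. Since $[\eta,g]=-ig'$ and $\|(\eta-j)\Pi_j\|\le\frac12$, we have $(|j-l|-1)\|\Pi_jg\Pi_l\|\le\|\Pi_jg'\Pi_l\|$. By iteration,
\begin{equation}\label{block}
\|\Pi_jg\Pi_l\|\lesssim\epsilon\langle j-l\rangle^{1-n}.
\end{equation}

On the unit square $I_j\times I_l$, the functions $\kappa$, $\partial_\eta\kappa$, $\partial_\zeta\kappa$ and $\partial_\eta\partial_\zeta\kappa$ are bounded by $C_\nu\langle j-l\rangle^r\nu(l)$. The fundamental theorem of calculus, applied in each variable from the lower left corner, represents $\kappa$ on this square as
\[
\kappa(\eta,\zeta)=\int\mathbf 1_{\{\eta\ge\eta_0\}}\mathbf 1_{\{\zeta\ge\zeta_0\}}\,d\lambda(\eta_0,\zeta_0),
\]
where the measure $\lambda$ has total variation at most $C_\nu\langle j-l\rangle^r\nu(l)$. Thus $\Pi_j\mathcal E\Pi_l$ is the $\lambda$-integral of operators obtained by composing $\Pi_jg\Pi_l$ with a frequency projection on each side. By \eqref{block},
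\[
\|\Pi_j\mathcal E\Pi_l\|\le C_\nu\,\epsilon\langle j-l\rangle^{r+1-n}\nu(l).
\]
Using \eqref{weight} for $\mu$ and $\nu$, we obtain
\[
\|\Pi_j\mu\mathcal Ef\|\le C_{\mu,\nu}\,\epsilon\sum_l\langle j-l\rangle^{2r+1-n}\|\Pi_l\mu\nu f\| .
\]
Since $2r+1-n\le-2$, Young's inequality in $\ell^2(\mathbb Z)$ finishes the proof.
\end{proof}

\subsection{Orders of operators}

We say that an operator $P$ has \emph{order $s$}, and write $P=O(\Lambda^s)$, if
\begin{equation}\label{order}
\|\mu Pf\|\le(C+C_\mu\epsilon)\|\mu\Lambda^sf\|
\end{equation}
for every weight $\mu$, provided that $n$ is large enough in terms of the exponent of $\mu$. It is essential that $C$ is independent of $\mu$. Only finitely many operators and exponents occur below, and the exponents are absolute constants. We fix $n$ large enough for all of them.

Orders add under composition, because $\mu\Lambda^s$ is a weight whenever $\mu$ is. A multiplier with $|\sigma|\lesssim\Lambda^s$ has order $s$. Taking for $\mu$ a power of $\Lambda$ shows that operators of order $s$ obey the usual Sobolev bounds.

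\begin{corollary}\label{cor order}
\leavevmode
\begin{enumerate}
\item[(a)] Multiplication by $b$ or by $b'$ has order $0$.
\item[(b)] If $|\sigma^{(j)}|\lesssim\Lambda^{s-j}$ for $0\le j\le4$, then $[\sigma,b]$ and $[\D,\sigma]$ have order $s-1$, and $[\D,\sigma]+b\sigma'$ has order $s-2$.
\item[(c)] The operator $B=-b\,\eta\Lambda^{-2}$ has order $-1$, the commutator $[\D,B]$ has order $-2$, and
\begin{equation}\label{DLambda}
\D\Lambda^s=\Lambda^s(\D+sB)+O(\Lambda^{s-2})\qquad(s=\pm\tfrac12).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), write $\mu af=a\mu f+[\mu,a]f$. The first term has norm at most $\|a\|_{L^\infty}\|\mu f\|$. The second has norm at most $C_\mu\epsilon\|\mu f\|$, by Lemma \ref{lem comm}(i) with the pair of weights $(1,A\mu)$.

Since $[\D,\sigma]=i[U,\sigma]$, part (b) follows from (a) and Lemma \ref{lem comm} with $\nu=C\Lambda^{s-1}$ in (i) and $\nu=C\Lambda^{s-2}$ in (ii).

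For (c), note that $[\D,B]=-b[\D,\eta\Lambda^{-2}]$. Also, by (b), $[\D,\Lambda^s]$ agrees up to order $s-2$ with
\[
-sb\,\eta\Lambda^{s-2}=s\Lambda^sB+s[\Lambda^s,b]\,\eta\Lambda^{-2},
\]
and the last term has order $s-2$.
\end{proof}

\section{Reformulation in action variables}\label{sec3}

\subsection{Reduction to one mode}

Let $(\rho_k,v_k)$ be the $k$th Fourier coefficient in $x$ of a solution of \eqref{linear}, where $k\ne0$. Make the substitution
\begin{equation}\label{scaling}
\rho(t,y)\leftarrow k^{-1}\rho_k(t,y/k),\qquad v(t,y)\leftarrow v_k(t,y/k),\qquad U(y)\leftarrow kU(y/k).
\end{equation}
For either sign of $k$, the new profile still satisfies \eqref{profile}. From now on $\nabla=(i,\partial_y)$, $\nabla^\perp=(-\partial_y,i)$ and $\Delta=-\Lambda^2$. The system becomes
\begin{equation}\label{mode}
\D\rho+\nabla\cdot v=0,\qquad \D v+(bv_2,0)+c^2\nabla\rho=0,\qquad c=\frac{|k|}M\ge\frac1M .
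\end{equation}
Its energy identity is
\begin{equation}\label{physical}
\frac12\frac d{dt}\big(c^2\|\rho\|^2+\|v\|^2\big)=-\re\langle bv_2,v_1\rangle .
\end{equation}

Until the last step of the proof we take data in $C_c^\infty(\mathbb R)$. As \eqref{mode} is symmetric hyperbolic, the solution is then compactly supported in $y$ at each time and belongs to $C_t^1H_y^n$. This justifies the computations below.

Set $\alpha=\nabla\cdot v$, $\omega=\nabla^\perp\cdot v$, $\phi=\Delta^{-1}\alpha$ and $\psi=\Delta^{-1}\omega$, so that
\begin{equation}\label{velocity}
v_{\mathrm{irr}}=(i\phi,\partial_y\phi),\qquad v_{\mathrm{sol}}=(-\partial_y\psi,i\psi).
\end{equation}
The divergence and the curl of the velocity equation are
\[
\D\alpha=-c^2\Delta\rho-2ibv_2,\qquad \D\omega=b\alpha+b'v_2 .
\]
Now $\Delta\D\phi=\D\alpha+2ib\,\partial_y\phi+ib'\phi$ and $v_2=\partial_y\phi+i\psi$. The terms in $\partial_y\phi$ cancel, and we are left with
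\begin{equation}\label{oscillator}
\D\rho=\Lambda^2\phi,\qquad \D\phi=-c^2\rho+F,\qquad F=\Delta^{-1}(2b\psi+ib'\phi).
\end{equation}

\subsection{The new unknowns}

Define $w=(w_1,w_2,w_3)$ by
\begin{equation}\label{w}
w_1=\Lambda^{1/2}\phi,\qquad
w_2=\Lambda^{-1/2}\Big(c\rho-\frac1{2c}B\phi\Big),\qquad
w_3=\omega+b\rho+b'\partial_y\Delta^{-1}\rho .
\end{equation}
Solving successively for $\phi$, $\rho$ and $\omega$, and using $c^{-1}\le M$, we find
\begin{equation}\label{inverse}
\phi=O(\Lambda^{-1/2})w,\qquad \rho=O(\Lambda^{1/2})w,\qquad \omega=O(\Lambda^{1/2})w .
\end{equation}
Consequently $\psi=O(\Lambda^{-3/2})w$ and $F=O(\Lambda^{-5/2})w$.

\begin{proposition}\label{prop normal}
Let $Jw=(-w_2,w_1,0)$. Then
\begin{equation}\label{normal}
\D w=c\Lambda Jw+\mathcal Rw ,
\end{equation}
where $\mathcal R$ is a matrix of operators of order $-3/2$, with constants uniform in $c\ge1/M$.
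\end{proposition}

\begin{proof}
By \eqref{DLambda} with $s=\frac12$ and \eqref{oscillator},
\[
\D w_1=\Lambda^{1/2}\Big(-c^2\rho+\frac12B\phi+F\Big)+O(\Lambda^{-3/2})\phi=-c\Lambda w_2+O(\Lambda^{-2})w .
\]

Next, \eqref{oscillator} gives
\[
\Big(\D-\frac12B\Big)\Big(c\rho-\frac1{2c}B\phi\Big)
=c\Lambda^2\phi-\frac c2B\rho+\frac c2B\rho-\frac1{2c}\Big(BF+[\D,B]\phi-\frac12B^2\phi\Big).
\]
The two terms in $B\rho$ cancel, and the last bracket is $O(\Lambda^{-5/2})w$. Hence \eqref{DLambda} with $s=-\frac12$ yields
\[
\D w_2=c\Lambda w_1+O(\Lambda^{-2})w .
\]

Finally, $\D$ commutes with $b$ and $b'$, and $\D\rho=-\alpha$. Therefore
\[
\D w_3=b'(v_2-\partial_y\phi)+b'[\D,\partial_y\Delta^{-1}]\rho=ib'\psi+O(\Lambda^{-2})\rho=O(\Lambda^{-3/2})w .\qedhere
\]
\end{proof}

\section{The weighted energy estimate}\label{sec4}

\begin{proposition}\label{prop decay}
If $\epsilon$ is small enough in terms of $U'_{\inf}$, $U'_{\sup}$ and $M$, then
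\begin{equation}\label{decay}
\|w(t)\|_{H^{-s}}\lesssim\langle t\rangle^{-s}\|w(0)\|_{H^{3/2}}\qquad(t\ge0,\ 0\le s\le3/2).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The weight.} Let $\delta=U'_{\inf}/2$, and let $K\ge1$ be a constant to be chosen. Set
\[
m(t,\eta)=e^{KG(\eta)}h(\eta+\delta t),\qquad
G(\eta)=\int_0^\eta\langle\zeta\rangle^{-3/2}d\zeta,\qquad
h(\xi)=1+(\xi+\langle\xi\rangle)^{3/2}.
\]
The function $\xi+\langle\xi\rangle$ has logarithmic derivative $\langle\xi\rangle^{-1}$. It is comparable to $\langle\xi\rangle$ for $\xi\ge0$ and to $\langle\xi\rangle^{-1}$ for $\xi\le0$, so it is a weight of exponent $2$. Hence $h$ and $h'=\frac32\langle\xi\rangle^{-1}(\xi+\langle\xi\rangle)^{3/2}$ are weights. Since $G$ and its derivatives are bounded, $e^{KG}$ is a weight of exponent $0$. It follows that
\[
m,\qquad m'=\partial_\eta m=e^{KG}\big(K\Lambda^{-3/2}h+h'\big)(\,\cdot\,),\qquad q=(m'/m)^{1/2}
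\]
are weights, where $h$ and $h'$ are evaluated at $\eta+\delta t$. Their exponents are absolute, and their constants in \eqref{weight} depend on $K$ but not on $t$. The formula for $m'$ also shows that
\begin{equation}\label{signs}
\partial_tm\le\delta m'=\delta q^2m,\qquad q^2\ge K\Lambda^{-3/2}.
\end{equation}

\medskip\noindent
\textbf{Step 2. Monotonicity.} Put $z=mw$. The operators $iU$ and $c\Lambda J$ are skew-adjoint, and $m$ commutes with $c\Lambda J$. Thus \eqref{normal} gives
\begin{equation}\label{identity}
\frac12\frac d{dt}\|z\|^2=\re\langle(\partial_tm)w,z\rangle+\re\langle i[U,m]w,z\rangle+\re\langle m\mathcal Rw,z\rangle .
\end{equation}
By \eqref{signs}, the first term on the right is at most $\delta\|qz\|^2$.

For the second term, use $m'w=q^2z$ to write
\[
i[U,m]w=-q\,b\,qz+[q,b]\,qz+\big(i[U,m]+bm'\big)w .
\]
Apply Lemma \ref{lem comm} with $\mu=q^{-1}$. In part (i) take $\sigma=q$ and $\nu=C_Kq$. In part (ii) take $\sigma=m$ and $\nu=C_Km'$, which is allowed because $m'$ is a weight. The result is
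\[
\|q^{-1}[q,b]\,qz\|+\big\|q^{-1}\big(i[U,m]+bm'\big)w\big\|\le C_K\epsilon\|qz\| .
\]
Hence
\[
\re\langle i[U,m]w,z\rangle\le-\langle b\,qz,qz\rangle+C_K\epsilon\|qz\|^2\le(-U'_{\inf}+C_K\epsilon)\|qz\|^2 .
\]

For the third term, apply \eqref{order} to $\mathcal R$ with $\mu=\Lambda^{3/4}m$, and then use \eqref{signs}:
\[
|\langle m\mathcal Rw,z\rangle|\le\|\Lambda^{3/4}m\mathcal Rw\|\,\|\Lambda^{-3/4}z\|
\le(C_0+C_K\epsilon)\|\Lambda^{-3/4}z\|^2\le\Big(\frac{C_0}K+C_K\epsilon\Big)\|qz\|^2 .
\]
Here $C_0$ is the leading constant in \eqref{order}, so it does not depend on $K$. Inserting the three bounds in \eqref{identity}, we get
\[
\frac12\frac d{dt}\|z\|^2\le\Big(-\frac{U'_{\inf}}2+\frac{C_0}K+C_K\epsilon\Big)\|qz\|^2 .
\]
Choose $K=1+4C_0/U'_{\inf}$, and then $\epsilon$ so that $C_K\epsilon\le U'_{\inf}/4$. With these choices,
\begin{equation}\label{monotone}
\|m(t)w(t)\|\le\|m(0)w(0)\|\lesssim\|w(0)\|_{H^{3/2}} .
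\end{equation}

\medskip\noindent
\textbf{Step 3. Decay.} If $\eta\ge-\delta t/2$, then $h(\eta+\delta t)\gtrsim\langle t\rangle^{3/2}$. If $\eta<-\delta t/2$, then $\langle\eta\rangle\gtrsim\langle t\rangle$, while $h\ge1$. In either case,
\[
m(t,\eta)\gtrsim\big(\langle t\rangle/\langle\eta\rangle\big)^s\qquad(0\le s\le3/2),
\]
and \eqref{decay} follows from \eqref{monotone}.
\end{proof}

\section{Proof of the main theorem}\label{sec5}

For a solution of \eqref{mode}, let
\[
N^2=c^2\|\rho(0)\|_{H^{3/2}}^2+\|\alpha(0)\|^2+\|\omega(0)\|_{H^{3/2}}^2 .
\]
Since $\|\phi\|_{H^2}=\|\alpha\|$ and $c^{-1}\le M$, the definition \eqref{w} gives $\|w(0)\|_{H^{3/2}}\lesssim N$.

\subsection{Inviscid damping}

By \eqref{velocity}, \eqref{inverse} and Proposition \ref{prop decay},
\begin{align}
\|(v_{\mathrm{sol}})_2\|=\|\omega\|_{H^{-2}}&\lesssim\|w\|_{H^{-3/2}}\lesssim N\langle t\rangle^{-3/2},\label{mode2}\\
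\|(v_{\mathrm{sol}})_1\|+\|(v_{\mathrm{irr}})_1\|\le\|\omega\|_{H^{-1}}+\|\phi\|&\lesssim\|w\|_{H^{-1/2}}\lesssim N\langle t\rangle^{-1/2}.\label{mode1}
\end{align}

\subsection{Growth of the acoustic variables}

Let $e(t)=(c^2\|\rho\|^2+\|v\|^2)^{1/2}$, and note that $e(0)\le N$. From \eqref{physical} and \eqref{mode1},
\[
e(t)\le e(0)+U'_{\sup}\int_0^t\|v_1(\tau)\|\,d\tau\lesssim N\langle t\rangle^{1/2}.
\]
The fields $v_{\mathrm{irr}}$ and $v_{\mathrm{sol}}$ are orthogonal in $L^2$, so
\begin{equation}\label{mode0}
c\|\rho\|+\|v_{\mathrm{irr}}\|\lesssim N\langle t\rangle^{1/2}.
\end{equation}

\subsection{Completion of the proof}

Data in $C_c^\infty$ are dense for the norm $N$, this norm controls $e(0)$, and by \eqref{physical} solutions depend continuously on their data in $L^2$. Hence \eqref{mode2}--\eqref{mode0} hold whenever $N<\infty$.

It remains to undo \eqref{scaling}. That substitution respects the Helmholtz decomposition. It replaces $c|\rho|$ by $|\rho_k|/M$, and $\alpha$, $\omega$ by $\alpha_k/k$, $\omega_k/k$, all evaluated at $y/k$. For $s\ge0$ we have $\|f(\cdot/k)\|_{H^s}^2\le|k|\,\|f\|_{H^s}^2$, with equality when $s=0$. Therefore, if $N_k$ is the value of $N$ for the $k$th mode,
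\[
\sum_{k\ne0}|k|^{-1}N_k^2\le2\mathcal N_{in}^2 .
\]
The mode $k=0$ vanishes by assumption. Square \eqref{mode0}, \eqref{mode1} and \eqref{mode2}, divide by $|k|$, and sum over $k\neq0$. Plancherel's theorem gives \eqref{growth}, \eqref{damp1} and \eqref{damp2}. \qed

\end{document}
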